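\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\Sigma_\pi}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\title{Fiber bodies of zonoids by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mathis and Meroni showed that taking fiber bodies preserves the class of zonoids, and they computed the result in terms of random vectors. Their argument is a reduction to the volume formula for zonoids. In this paper we give a direct proof by calculus: the gradient of a smoothed support function traces a section of the projection, and the integral of this section can be evaluated exactly. Without the smoothing, the same lemma gives their formula for curved convex bodies. The volume formula becomes a corollary. We end with the example of the cube.
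\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be the orthogonal projection of $\R^{n+m}$ onto an $n$--dimensional subspace. Adding up, in the sense of Minkowski, the slices $K_x$ of a convex body $K$ over all points $x\in\pi(K)$ produces its \emph{fiber body}
\[
    \Sp K=\int_{\pi(K)}K_x\,\dd x .
\]
The precise meaning of the integral is recalled in Definition~\ref{def:fiber}.

The construction goes back to Billera and Sturmfels \cite{BS92} for polytopes and to Esterov \cite{Est08} in general. Mathis and Meroni proved two theorems that compute it, one for curved bodies \cite[Theorem~4.4]{MM23} and one for zonoids \cite[Theorem~5.9]{MM23}. The second is our main concern. To prove it they use a measurable selection result of Aumann \cite{Aum65} and Esterov's shadow volume to express the support function of $\Sp K$ through the volume of an $(n+1)$--dimensional zonoid. They then quote Vitale's formula for that volume \cite[Theorem~3.2]{Vit91}.

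This reduction is short, but the volume formula is itself the case $m=1$ of the theorem, and it carries the difficulty. Vitale derives it from the volume formula for zonotopes, the continuity of volume, and two strong laws of large numbers, for random sets and for $U$--statistics; see the account in \cite[Section~2]{Sch22}. Other proofs rest on mixed volumes, as in \cite[Section~5.3]{Sch14} and \cite[Section~4.1]{FHLW26}, or on an induction over hyperplane projections with Cauchy's projection formula, as indicated for zonotopes in \cite{Bal91}.

The purpose of this paper is to prove the theorem, for every zonoid, without any of these tools. We write down one smooth section of $\pi$ that is almost extremal in a given direction, and we integrate it. No zonotope and no induction occurs in the argument, and no volume is computed.

Section~\ref{sec:gen} contains the definitions and our only lemma, which builds a section from the gradient of any smooth convex function close to $h_K$. The use of such a gradient as a change of variables is classical, see \cite{Gro90} and \cite[Section~6]{Ber25}. The closest precedent is \cite[Lemma~4.3]{MM23}, where $\nabla h_K$ is used in this way for curved bodies. The Legendre duality behind it is studied in \cite{Hua26}. What we add is a bounded error in the function, so that no regularity of $K$ is needed.

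In Section~\ref{sec:curved} we take the error to be zero and recover the formula for curved bodies in a few lines. This section is not used afterwards.

Section~\ref{sec:zonoids} treats zonoids. The main result is Theorem~\ref{thm:zonoid}, where the smoothing consists in adding noise inside an absolute value. We then deduce Vitale's formula and describe our sections for the cube.

\section{Generalities}\label{sec:gen}

\subsection{Main definitions}

We fix an orthogonal decomposition $\R^{n+m}=V\oplus W$ with $\dim V=n$, and write points as pairs $(x,y)$, so that $\pi(x,y)=x$. Coordinates and determinants in $V$ refer to a fixed orthonormal basis. The two components of a gradient $\nabla f$ are denoted by $\nabla_Vf$ and $\nabla_Wf$.

A \emph{convex body} $K$ is a non--empty compact convex set. It is determined by its \emph{support function} $h_K(v):=\max_{z\in K}\langle v,z\rangle$, since $z\in K$ exactly when $\langle v,z\rangle\le h_K(v)$ for all $v$. Its fibers are the sets $K_x:=\{y\in W\mid (x,y)\in K\}$.

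\begin{definition}\label{def:fiber}
A \emph{section} is a Borel map $\gamma:\pi(K)\to W$ with $\gamma(x)\in K_x$ for every $x$. The \emph{fiber body} $\Sp K\subset W$ is the set of the Lebesgue integrals $\int_{\pi(K)}\gamma(x)\,\dd x$ of all sections.
\end{definition}

\begin{remark}\label{rmk:welldefined}
That $\Sp K$ is a convex body is part of the definition in \cite{MM23}. For completeness we recall why it holds. Let $\gamma_0(x)$ be the point of least norm in $K_x$. For closed $C\subset W$ the function $\rho_C(x):=\inf\{\|y\|\mid y\in K_x\cap C\}$ has compact sublevel sets, so $\gamma_0^{-1}(C)=\{\rho_C=\rho_W\}$ is Borel. Thus $\gamma_0$ is a section, and it can be used to complete any section given only outside a Borel null set. The sections therefore form a non--empty, bounded, closed and convex subset of $L^2$. This set is weakly compact, and $\Sp K$ is a continuous linear image of it.
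\end{remark}

\subsection{Sections from gradients}

\begin{lemma}\label{lem:gradient}
Let $K\subset\R^{n+m}$ be a convex body, let $u\in W$, and let $f:\R^{n+m}\to\R$ be a convex function with $|f-h_K|\le c$ for a constant $c\geq 0$. Assume that $f$ is $C^2$ near $u+V$, and that the Hessian $H(\xi)$ of the function $\xi\mapsto f(u+\xi)$ on $V$ is everywhere positive definite. Then the point
\[
    \bar y:=\int_V\nabla_Wf(u+\xi)\,\det H(\xi)\,\dd\xi
\]
lies in $\Sp K$, and $0\le h_{\Sp K}(u)-\langle u,\bar y\rangle\le 2c\vol_n(\pi(K))$.
\end{lemma}

\begin{proof}
Let $v\in u+V$ and $z=(x,y):=\nabla f(v)$. By convexity, for all $w\in\R^{n+m}$,
\[
    \langle w-v,z\rangle\le f(w)-f(v)\le h_K(w)-h_K(v)+2c .
\]
Sending $w$ to infinity along each ray gives $z\in K$, and taking $w=0$ gives $h_K(v)\le\langle v,z\rangle+2c$. Hence
\begin{equation}\label{eq:almost}
    y\in K_x,\qquad \langle u,y'-y\rangle=\langle v,(x,y')-z\rangle\le 2c\quad\text{for all }y'\in K_x .
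\end{equation}

The map $\psi(\xi):=\nabla_Vf(u+\xi)$ has the positive definite differential $H$. So it is injective, and it is a $C^1$ diffeomorphism from $V$ onto an open set contained in $\pi(K)$. This open set is the whole interior. Indeed, if $\pi(K)$ contains the ball of radius $\delta>0$ around $x$, then
\[
    f(u+\xi)-\langle\xi,x\rangle\ \ge\ h_K(\xi)-h_K(-u)-c-\langle\xi,x\rangle\ \ge\ \delta\|\xi\|-h_K(-u)-c,
\]
so the left side has a minimum point $\xi\in V$, at which $\psi(\xi)=x$.

The boundary of $\pi(K)$ is a null set. Thus $\gamma(\psi(\xi)):=\nabla_Wf(u+\xi)$ defines a section, and the substitution $x=\psi(\xi)$ shows that its integral is $\bar y$. By \eqref{eq:almost} every section $\gamma'$ satisfies $\langle u,\gamma'-\gamma\rangle\le2c$ almost everywhere. Integrating this inequality finishes the proof.
\end{proof}

\section{Curved convex bodies}\label{sec:curved}

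We first look at bodies for which $f=h_K$ is an admissible choice in the lemma.

\begin{definition}
A convex body $K$ is \emph{curved} if $h_K$ is $C^2$ away from the origin and $\nabla h_K$ maps the unit sphere $C^1$--diffeomorphically onto $\partial K$.
\end{definition}

\begin{theorem}[{\cite[Theorem~4.4]{MM23}}]\label{thm:curved}
Let $K$ be curved, let $u\in W$, and let $J_u$ be the Jacobian determinant of the map $\xi\mapsto\pi(\nabla h_K(u+\xi))$ on $V$. Then
\[
    h_{\Sp K}(u)=\int_V\langle u,\nabla h_K(u+\xi)\rangle\,J_u(\xi)\,\dd\xi .
\]
\end{theorem}

\begin{proof}
Both sides vanish for $u=0$, so let $u\ne0$ and $v\in u+V$. The Hessian of $h_K$ at $v$ is positive semidefinite. It kills $v$ by homogeneity, and it is injective on $v^\perp$ because $K$ is curved. Its kernel is thus $\R v$, which meets $V$ only at the origin, so it is positive definite on $V$. Now apply Lemma~\ref{lem:gradient} with $f=h_K$ and $c=0$.
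\end{proof}

\section{Zonoids}\label{sec:zonoids}

As in \cite{MM23}, all zonoids are centered: a \emph{zonoid} is a Hausdorff limit of finite Minkowski sums of segments $[-z,z]$.

\begin{definition}
A random vector $X$ is \emph{integrable} if $\EE\|X\|<\infty$. In that case $K_0(X)$ denotes the convex body with support function $v\mapsto\frac12\EE|\langle v,X\rangle|$.
\end{definition}

The zonoids are exactly the bodies $K_0(X)$ with $X$ integrable \cite[Theorem~3.1]{Vit91}. This standard dictionary serves only to read formula \eqref{eq:main} below as a statement about zonoids. It plays no part in the proof of the formula.

\subsection{The fiber body of a zonoid}

The answer involves the following map from \cite{MM23}, in which a hat marks an omitted entry.

\begin{definition}
For $z_i=(x_i,y_i)\in V\oplus W$, $i=1,\dots,n+1$, put
\begin{equation}\label{eq:F}
    F_\pi(z_1,\dots,z_{n+1}):=\frac1{(n+1)!}\sum_{i=1}^{n+1}(-1)^{n+1-i}\det(x_1,\dots,\widehat{x_i},\dots,x_{n+1})\,y_i\ \in W .
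\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem~5.9]{MM23}}]\label{thm:zonoid}
Let $X_1,\dots,X_{n+1}$ be independent copies of an integrable random vector $X\in\R^{n+m}$. Put $K:=K_0(X)$ and $Y:=F_\pi(X_1,\dots,X_{n+1})$. Then $\Sp K=K_0(Y)$, that is,
\begin{equation}\label{eq:main}
    h_{\Sp K}(u)=\tfrac12\EE|\langle u,Y\rangle|\qquad\text{for all }u\in W .
\end{equation}
In particular $\Sp$ maps zonoids to zonoids.
\end{theorem}

\begin{proof}
Write $X=(A,B)$ and $X_i=(A_i,B_i)$. The vector $Y$ is integrable, since $\|Y\|\le\prod_i\|X_i\|$. If $A$ lies almost surely in a proper subspace of $V$, then $\pi(K)$ lies in it too and $Y=0$ almost surely, so both sides of \eqref{eq:main} vanish. We exclude this case and fix $u\in W$.

\smallskip
\emph{Smoothing.} Let $N$ be a standard Gaussian variable independent of $X$. For $\eps>0$ put
\[
    \tau:=\eps(1+\|X\|)N,\qquad f(v):=\tfrac12\EE|\langle v,X\rangle-\tau| .
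\]
Then $f$ is convex and $|f-h_K|\le\frac12\EE|\tau|$. Given $X$, the variable $\tau$ has a continuous density $p_X>0$, and the function $t\mapsto\frac12\EE_N|t-\tau|$ has first derivative $\frac12\EE_N\sgn(t-\tau)$ and second derivative $p_X(t)$. Since $\|X\|^2p_X\le\|X\|/\eps$, dominated convergence shows that $f$ is $C^2$, with
\[
    \nabla_Wf(u+\xi)=\tfrac12\EE\big[\sgn(\langle u+\xi,X\rangle-\tau)\,B\big],\qquad
    H(\xi)=\EE\big[p_X(\langle u+\xi,X\rangle)\,AA^T\big].
\]
By our assumption on $A$, the matrix $H(\xi)$ is positive definite. So Lemma~\ref{lem:gradient} applies, and we compute the point $\bar y$ that it provides.

\smallskip
\emph{Integration.} Take independent copies $(X_i,N_i)$ of $(X,N)$, with the corresponding $\tau_i$, and set
\[
    t_i:=\langle u+\xi,X_i\rangle,\qquad \Delta:=\det(A_1,\dots,A_n),\qquad P:=p_{X_1}(t_1)\cdots p_{X_n}(t_n).
\]
Express the $i$-th row of $H(\xi)$ through the $i$-th copy. With upper indices for coordinates, multilinearity and then averaging over the permutations of the first $n$ copies give
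\begin{equation}\label{eq:jacobian}
    \det H(\xi)=\EE\big[A_1^1\cdots A_n^n\,\Delta\,P\big]=\tfrac1{n!}\EE\big[\Delta^2P\big].
\end{equation}
Expressing $\nabla_Wf$ through the last copy, we get
\begin{equation}\label{eq:fubini}
    \bar y=\frac1{2\,n!}\,\EE\Big[\Delta\,B_{n+1}\int_V\sgn\big(\Delta\cdot(t_{n+1}-\tau_{n+1})\big)\,|\Delta|\,P\,\dd\xi\Big].
\end{equation}
Condition on $X_1,\dots,X_{n+1}$ and $\tau_{n+1}$. Only the case $\Delta\ne0$ contributes, and then $\xi\mapsto(t_1,\dots,t_n)$ is an affine bijection with Jacobian $\Delta$. Therefore $|\Delta|P\,\dd\xi$ is a probability measure under which $(t_1,\dots,t_n)$ has the conditional law of $(\tau_1,\dots,\tau_n)$. As $\Delta B_{n+1}$ is integrable, this also justifies the use of Fubini's theorem in \eqref{eq:fubini}. Now consider
\[
    D(s_1,\dots,s_{n+1}):=\det\begin{pmatrix}A_1&\cdots&A_{n+1}\\ \langle u,B_1\rangle-s_1&\cdots&\langle u,B_{n+1}\rangle-s_{n+1}\end{pmatrix}.
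\]
Adding to the last row the combination of the other rows with coefficients $\xi^1,\dots,\xi^n$ turns its entries into $t_i-s_i$. Hence $\Delta\cdot(t_{n+1}-\tau_{n+1})=D(t_1,\dots,t_n,\tau_{n+1})$, and the inner integral in \eqref{eq:fubini} is the conditional expectation of $S:=\sgn D(\tau_1,\dots,\tau_{n+1})$. It follows that
\begin{equation}\label{eq:exact}
    \bar y=\frac1{2\,n!}\,\EE[S\,\Delta\,B_{n+1}]=\frac12\,\EE[S\,Y].
\end{equation}
For the second equality, note that moving the $i$-th copy to the last place multiplies $S$ by $(-1)^{n+1-i}$. So each of the $n+1$ terms of $Y$ in \eqref{eq:F} contributes $\EE[S\Delta B_{n+1}]/(n+1)!$ to $\EE[SY]$.

\smallskip
\emph{Conclusion.} By Lemma~\ref{lem:gradient} and \eqref{eq:exact},
\[
    0\le h_{\Sp K}(u)-\tfrac12\EE\big[S\,\langle u,Y\rangle\big]\le\vol_n(\pi(K))\,\EE|\tau| .
\]
Let $\eps\to0$. The right side tends to $0$, while $D(\tau_1,\dots,\tau_{n+1})$ tends pointwise to $D(0,\dots,0)$, which is $(n+1)!\,\langle u,Y\rangle$ by expansion along the last row. Thus $S\langle u,Y\rangle\to|\langle u,Y\rangle|$, and dominated convergence gives \eqref{eq:main}.
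\end{proof}

\begin{remark}
Two of the steps are borrowed from other settings. Identity \eqref{eq:jacobian} is Andr\'eief's form of the Cauchy--Binet formula \cite{And86}. The measure $|\Delta|P\,\dd\xi$ is the law of the common point of the $n$ random hyperplanes $\{\xi\mid t_i=\tau_i\}$, and the same substitution underlies the link between zonoids and intersection densities of Poisson hyperplanes \cite{Mat75}.
\end{remark}

The volume formula, which is the input of the proof in \cite{MM23}, now comes out as a special case.

\begin{corollary}[{\cite[Theorem~3.2]{Vit91}}]
If $X_1,\dots,X_d$ are independent copies of an integrable random vector $X\in\R^d$, then $\vol_d(K_0(X))=\frac1{d!}\EE|\det(X_1,\dots,X_d)|$.
\end{corollary}

\begin{proof}
Take $n=d-1$ and $m=1$. The fibers of $K=K_0(X)$ are intervals, whose lower and upper endpoints are semicontinuous in $x$ and hence are sections. So $\Sp K$ is an interval of length $\vol_d(K)$. On the other hand $K_0(Y)$ has length $\EE|Y|$, and $Y=\det(X_1,\dots,X_d)/d!$.
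\end{proof}

\subsection{A case study: the cube}

Let $K=[-\frac12,\frac12]^d$ and let $V$ be the line spanned by $(1,\dots,1)$. Then $K=K_0(X)$, where $X$ is uniform on $\{de_1,\dots,de_d\}$. Here $A=\sqrt d$ is constant, and $Y=\frac12d^{3/2}(e_j-e_i)$ when $X_1=de_i$ and $X_2=de_j$. Theorem~\ref{thm:zonoid} gives
\[
    h_{\Sp K}(u)=\frac1{2\sqrt d}\sum_{i<j}|u_i-u_j| ,
\]
so the fiber body is a permutohedron, in agreement with \cite{BS92}.

The section used in the proof is explicit as well. Let $G$ be the standard Gaussian distribution function and $\sigma:=\eps(1+d)/d$. The $i$-th coordinate of $\nabla f(v)$ is $G(v_i/\sigma)-\frac12$, so over the interior of $\pi(K)$ the graph of the section is the curve
\[
    s\longmapsto\Big(G\Big(\frac{u_1+s}{\sigma}\Big)-\frac12,\ \dots,\ G\Big(\frac{u_d+s}{\sigma}\Big)-\frac12\Big),\qquad s\in\R .
\]
It runs through the interior of the cube between two opposite vertices. If the $u_i$ are distinct and $\eps\to0$, it approaches the monotone edge path that raises the coordinates one at a time, in order of decreasing $u_i$. That path represents the vertex of the permutohedron in direction $u$.

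\end{document}
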